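\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\Gm{\mathbb{G}_m}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\fS{\mathfrak{S}}
\def\fl{\mathfrak{l}}
\def\git{/\!\!/}

\title{Quotient surfaces of connected reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
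A two-dimensional quotient of complex affine space by a reductive group has the form $\CC^2/\Gamma$, where $\Gamma\subset\GL_2$ is a finite group without pseudo-reflections. Miyanishi asked which groups $\Gamma$ arise, and Popov conjectured that $\Gamma$ is cyclic when the acting group is connected. We disprove the conjecture and solve the problem for connected groups: $\Gamma$ arises if and only if it is cyclic, or its image in $\PGL_2$ is the Klein four-group or the symmetric group $\fS_3$. All these groups come from linear actions. In particular, the Du Val singularities that occur are exactly $A_n$, $D_4$ and $D_5$. The proof rests on a description of rank-two local systems on the open orbits of regular prehomogeneous modules.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. An action of a reductive group $G$ on an affine variety $M$ has a \textit{quotient} $M\git G=\Spec\CC[M]^G$, with quotient morphism $q:M\to M\git G$. The case where $M$ is an affine space and $M\git G$ is a surface has a long history. For a linear action of a connected semisimple group, Kempf proved that this surface is a plane, as Popov had predicted \cite{kempf:surfaces}. For a linear action of any reductive group, it is the quotient of a plane by a finite group. This was a conjecture of Wall, proved by Gurjar \cite{gurjar:wall}. Building on work of Koras and Russell \cite{koras-russell}, Gurjar later removed the linearity assumption \cite{gurjar:quotients}. Thus every two-dimensional quotient $\CC^n\git G$ is isomorphic to $\CC^2/\Gamma$ for a finite subgroup $\Gamma\subset\GL_2$ which is \textit{small}, that is, contains no pseudo-reflection.

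This prompted Miyanishi to ask which groups $\Gamma$ occur, see \cite[Problem 3.1]{popov:problems}. If $G$ is allowed to be finite then all of them do, so the substance of the question lies in the connected case. There, Popov proposed the following answer \cite[Conjecture 3.1]{popov:problems}: \textit{if $G$ is connected, then $\Gamma$ is cyclic.} This holds for linear actions of tori, whose quotients are toric, and for linear actions of semisimple groups, by Kempf's theorem. It also holds for linear actions with equidimensional quotient morphism, whose quotients are now known to be smooth in every dimension \cite[Corollary 1.13]{liu}. The difficulty comes from groups with both a centre and a semisimple part, for which $q$ may contract a divisor to a point.

Our aim is to give the complete list of the groups $\Gamma$ for connected $G$. It consists of the cyclic groups and of two further infinite families, so the conjecture is false.

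\begin{theorem}\label{main:surfaces}
Let $\Gamma\subset\GL_2$ be a small finite subgroup. The following are equivalent.
\begin{enumerate}[label=\roman*)]
\item\label{main-i} $\CC^2/\Gamma\simeq\CC^n\git G$ for an algebraic action of a connected reductive group $G$ on some $\CC^n$.
\item\label{main-ii} $\CC^2/\Gamma\simeq V\git G$ for a linear representation $V$ of a connected reductive group $G$.
\item\label{main-iii} $\Gamma$ is cyclic, or its image in $\PGL_2$ is isomorphic to $(\ZZ/2)^2$ or to $\fS_3$.
\end{enumerate}
\end{theorem}

For instance, $\SL_2\times\Gm$ acts linearly on $\CC^6$ with quotient the singularity $D_5$, see \S\ref{sec:example}. No action of a connected reductive group on an affine space has quotient $D_n$ with $n\ge6$, or $E_6$, $E_7$, $E_8$.

Most of the work goes into the implication \ref{main-i} $\Rightarrow$ \ref{main-iii}. A module $U$ over a connected reductive group is \textit{prehomogeneous} if it has an open orbit $O$, and \textit{regular} if moreover $O$ is affine, see \S\ref{sec:pv}. Our first step holds for quotients of any dimension. It says that their fundamental groups are controlled by such orbits.

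\begin{theorem}\label{main:reduction}
Let $V$ be a representation of a connected reductive group $G$, and let $Z\subset V\git G$ be a closed cone of codimension at least two. Then there are a regular prehomogeneous module with open orbit $O$ and surjections
\[
\pi_1(O)\twoheadrightarrow\pi_1\bigl(V\setminus q^{-1}(Z)\bigr)\twoheadrightarrow\pi_1\bigl((V\git G)\setminus Z\bigr).
\]
\end{theorem}

The second step concerns the two-dimensional representations of $\pi_1(O)$.

\begin{theorem}\label{main:local-systems}
Let $O$ be the open orbit of a regular prehomogeneous module, and let $\rho:\pi_1(O)\to\GL_2$ be an irreducible representation. Then the image of $\rho$ in $\PGL_2$ is isomorphic to $(\ZZ/2)^2$ or to $\fS_3$.
\end{theorem}

The module in this statement may have any number of irreducible summands, so the classification of irreducible modules by Sato and Kimura \cite{sato-kimura} does not apply directly. We strengthen the statement by including all the linear symmetries of $\rho$, see Theorem~\ref{thm:symmetries}. In a minimal counterexample to the stronger statement, these symmetries permute the summands transitively. A dimension count then shows that there is only one summand.

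Besides the classification, we borrow castling transforms from \cite{sato-kimura}, and the link between prehomogeneous modules and graded Lie algebras from Rubenthaler \cite{rubenthaler:book}. The closest earlier work on reducible modules is Rubenthaler's decomposition of regular modules by passage to stabilizers \cite{rubenthaler:decomposition}. The comparison between summands and relative invariants in Lemma~\ref{lem:degrees} has a precedent for reductive linear free divisors in \cite{granger-mond-schulze}.

The paper is organized as follows. In \S\ref{sec:prelim} we collect what we need on quotients, fundamental groups and prehomogeneous modules. In \S\ref{sec:reduction} we prove Theorem~\ref{main:reduction} and reduce algebraic actions to linear ones. Theorem~\ref{main:local-systems} is proved in \S\ref{sec:rank-two}. In \S\ref{sec:applications} we construct the required representations, deduce Theorem~\ref{main:surfaces}, and work out an explicit counterexample to Popov's conjecture.

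\section{Preliminary results}\label{sec:prelim}

Reductive groups may be disconnected unless otherwise stated. We write $H^\circ$ for the identity component of $H$ and $H'$ for its derived group. For a polynomial $p$ on a vector space $V$, we set $V_p=\{p\neq0\}$. Fundamental groups refer to the Euclidean topology.

\subsection{Quotients and slices}\label{sec:slices}

Let a reductive group $G$ act on a smooth irreducible affine variety $M$. We use three theorems of Luna \cite{luna:slices,luna:adherences}, see also \cite[\S6]{popov-vinberg}.

\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Let $o\in M\git G$. Let $H$ be the stabilizer of a point of the closed orbit over $o$, and let $N$ be the normal space to the orbit at that point. Then $H$ is reductive, and a Euclidean neighbourhood $B$ of $o$ is isomorphic to a neighbourhood of the origin in $N\git H$, in such a way that $q^{-1}(B)\simeq G\times_HN_B$ over $B$. Here $N_B\subset N$ is the preimage of $B$.
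\item\label{L2} If $\CC[M]^G=\CC$, then $M\simeq G\times_HN$ as algebraic $G$-varieties.
\item\label{L3} For a torus $T\subset G$, the morphism $M^T\git Z_G(T)\to M\git G$ is finite.
\end{enumerate}

\begin{lemma}\label{lem:onto}
Assume that $G$ is connected, and let $B\subset M\git G$ be open and connected in the Euclidean topology. Then $q^{-1}(B)$ is connected and $\pi_1(q^{-1}(B))\to\pi_1(B)$ is surjective.
\end{lemma}

\begin{proof}
The fibres of $q$ are connected, since all orbit closures in a fibre contain the same closed orbit. Moreover, $M\git G$ carries the quotient of the Euclidean topology of $M$, see \cite{neeman}. Hence $q^{-1}(B)$ is connected. Let $\widetilde B\to B$ be the connected covering defined by the image of $\pi_1(q^{-1}(B))$. The map $q$ lifts to $\widetilde B$, and the lift is constant on fibres. It therefore descends to a section of the covering, so $\widetilde B=B$.
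\end{proof}

\subsection{Fundamental groups}

\subsubsection{Meridians}
Let $Y$ be a proper closed algebraic subset of a smooth irreducible variety $M$. A \textit{meridian} of a divisorial component of $Y$ is the positively oriented boundary of a small disc transverse to it at a general point, joined to the base point by any path. The meridians of one component form a conjugacy class in $\pi_1(M\setminus Y)$. The map $\pi_1(M\setminus Y)\to\pi_1(M)$ is surjective, and its kernel is generated by the meridians.

\subsubsection{Homogeneous spaces}
Let $G$ be connected reductive and let $Gx\simeq G/H$ be an orbit. There is an exact sequence
\begin{equation}\label{eq:homotopy}
\pi_1(G)\to\pi_1(Gx,x)\to H/H^\circ\to1,
\end{equation}
in which the image of $\pi_1(G)$ is central. An element $h\in H$ acts on $\pi_1(Gx,x)$ as conjugation by any loop lying over the class of $h$.

\begin{lemma}\label{lem:levi}
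Let $T\subset H$ be a torus and put $L=Z_G(T)$. Then $L$ is connected reductive, and $Lx$ is a connected component of $(Gx)^T$. If $Z_H(T)$ meets every component of $H$, then $\pi_1(Lx,x)\to\pi_1(Gx,x)$ is surjective.
\end{lemma}

\begin{proof}
The group $L$ is a Levi subgroup of $G$. The tangent space to $(Gx)^T$ at a point $y$ is $(\mathfrak g\cdot y)^T=\mathfrak g^T\cdot y$, so all $L$-orbits in $(Gx)^T$ are open. Since $L$ contains a maximal torus of $G$, the map $\pi_1(L)\to\pi_1(G)$ is surjective. The last assertion follows by comparing the sequences \eqref{eq:homotopy} for $L$ and $G$.
\end{proof}

\subsubsection{Projective images}\label{sec:projective}
For a homomorphism $\rho$ to $\GL_2$, we write $\bar\rho$ for the induced homomorphism to $\PGL_2$. A finite subgroup of $\PGL_2$ fixes a point of $\mathbb P^1$ if and only if it is cyclic. So, when $\bar\rho$ has finite image, the following are equivalent: $\rho$ is irreducible, $\rho$ has non-abelian image, $\bar\rho$ has non-cyclic image. By Schur's lemma and \eqref{eq:homotopy}, if $\rho$ is an irreducible representation of $\pi_1(Gx,x)$, then $\bar\rho$ factors through the finite group $H/H^\circ$.

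\subsection{Prehomogeneous modules}\label{sec:pv}

\subsubsection{Relative invariants}\label{sec:relative}
Let $U$ be a prehomogeneous module over a connected reductive group $K$, with open orbit $O=Ku$. We allow $U=0$. The following facts are proved in \cite[\S4]{sato-kimura}. The module is regular if and only if $K_u$ is reductive, if and only if $U\setminus O$ is a possibly empty hypersurface. Let $p_1,\dots,p_r$ be irreducible equations of the divisorial components of $U\setminus O$. These are relative invariants, and
\[
\CC[U]^{K'}=\CC[p_1,\dots,p_r].
\]
Their characters form a basis of the group of characters of $K$ that are trivial on $K_u$.

\subsubsection{Irreducible modules}\label{sec:irreducible}
Assume that $U$ is irreducible. Then $U=\bigotimes_SF_S$, where $S$ runs over the simple factors of $K'$ acting non-trivially, and $F_S$ is an irreducible module for the universal cover of $S$. We call $S$ \textit{standard of type $(n,d)$} if it acts as the whole of $\SL(F_S)$, with $n=\dim F_S\geq 2$ and $nd=\dim U$. The module $U$ is \textit{reduced} if it has no standard factor of type $(n,d)$ with $n<d<2n$.

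The reduced irreducible prehomogeneous modules are listed in \cite[\S7]{sato-kimura}. The third part of that list gives the following statement. Non-reduced modules fall under case \ref{sk-a}.

\begin{theorem}[Sato--Kimura]\label{thm:sk}
Let $U$ be an irreducible prehomogeneous module with $\CC[U]^{K'}=\CC$. Then, up to automorphisms of the simple factors, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item\label{sk-a} There is a standard factor of type $(n,d)$ with $d<2n$.
\item\label{sk-b} $U=\wedge^2\CC^k$ for $\SL_k$, with $k\ge5$ odd.
\item\label{sk-c} $U=\wedge^2\CC^k\otimes\CC^2$ for $\SL_k\times\SL_2$, with $k\ge5$ odd.
\item\label{sk-d} $U=\CC^{2n}\otimes\CC^k$ for $\Sp_{2n}\times\SL_k$, with $n\ge2$, $k$ odd and $1\le k\le n$.
\item\label{sk-e} $U=\Sigma_{10}$, a half-spin module for $\Spin_{10}$.
\end{enumerate}
\end{theorem}

The first part of the list consists of the $29$ types of regular modules. We use it through the next proposition.

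\begin{proposition}\label{prop:irreducible}
Let $U$ be a reduced irreducible regular prehomogeneous module, and let $\rho:\pi_1(O)\to\GL_2$ be irreducible. Then the image of $\bar\rho$ is isomorphic to $\fS_3$.
\end{proposition}

\begin{proof}
Here $O=U_p$ for an irreducible polynomial $p$. We first recall that $O$ is the open orbit of $L_0$ in $\fl_1$, where $\fl=\bigoplus_i\fl_i$ is a simple Lie algebra graded by one node of its Dynkin diagram, $L$ is its adjoint group, and $L_0\subset L$ is the Levi subgroup with Lie algebra $\fl_0$; see \cite{rubenthaler:book}.

This is read off the list as follows. In the entry for square matrices, enlarge the arbitrary factor to a special linear group. Enlarge $G_2$, $\Spin_7$, $\Spin_9$, $\Spin_{11}$ to $\SO_7$, $\SO_8$, $\SO_{16}$, $\Spin_{12}$. These changes do not affect $p$. We are left with square, symmetric and alternating matrices and the modules for $\Sp\times\GL$ and $\SO\times\GL$, which come from classical Lie algebras, together with seventeen modules that come from exceptional ones:
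\[
\begin{array}{c|l}
G_2&S^3\CC^2\\
F_4&\wedge^3_0\CC^6,\quad S^2\CC^3\otimes\CC^2\\
E_6&\wedge^3\CC^6,\quad\CC^3\otimes\CC^3\otimes\CC^2\\
E_7&\wedge^3\CC^7,\quad\wedge^2\CC^6\otimes\CC^2,\quad\wedge^2\CC^5\otimes\CC^3,\quad\Sigma_{10}\otimes\CC^2,\quad\Sigma_{12},\quad\CC^{27}\\
E_8&\wedge^3\CC^8,\quad\wedge^2\CC^5\otimes\CC^4,\quad\Sigma_{10}\otimes\CC^3,\quad\Sigma_{14},\quad\CC^{27}\otimes\CC^2,\quad\CC^{56}.
\end{array}
\]
Here $\Sigma_{2j}$ is a half-spin module of $\Spin_{2j}$.

The Killing form identifies $d_u\log p$ with an element $f\in\fl_{-1}$. Then $[u,f]$ is dual to the character of $p$, so it is a non-zero element of the one-dimensional centre of $\fl_0$. After rescaling $f$, we obtain an $\mathfrak{sl}_2$-triple $(u,h,f)$ with $Z_L(h)=L_0$. Thus $(L_0)_u$ is the centralizer of this triple, and its component group is the component group $A(u)$ of the centralizer of the nilpotent element $u$ in $L$. By \cite[\S\S6.1 and 8.4]{collingwood-mcgovern}, $A(u)$ is an elementary abelian $2$-group or one of $\fS_3,\fS_4,\fS_5$. The group $\fS_4$ occurs only for the orbit $F_4(a_3)$, that is, for $U=S^2\CC^3\otimes\CC^2$.

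The image of $\bar\rho$ is a non-cyclic quotient of $A(u)$. It is generated by one conjugacy class, that of the meridians, so it is not abelian. Since $\fS_5$ does not embed in $\PGL_2$, it remains to exclude that $U=S^2\CC^3\otimes\CC^2$ and that $\bar\rho$ is faithful on $A(u)=\fS_4$.

In this case $(L_0)_u$ is finite, and we may take for $u$ the pair of conics $(x^2-y^2,\,y^2-z^2)$. It is fixed by the group $A\simeq(\ZZ/2)^2$ of diagonal sign matrices in $\SL_3$. The orbit map $\SL_3/A\to O$ gives a homomorphism $A=\pi_1(\SL_3/A)\to\pi_1(O)$. Its composition with the map to $A(u)$ is injective, since $A$ acts faithfully on $U$. But $\rho(A)$ is abelian, so $\bar\rho(A)$ is cyclic by \S\ref{sec:projective}. Hence $\bar\rho$ is not faithful on $A(u)$.
\end{proof}

We will also need a bound on the size of irreducible linear groups.

\begin{lemma}\label{lem:large}
Let $R\subset\SL_d$ be a connected semisimple irreducible subgroup, with $d\ge2$. If $R$ is not conjugate to $\SL_d$, $\Sp_d$ or $\SO_d$, then $\dim R\le\frac38d^2-\frac12$.
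\end{lemma}

\begin{proof}
If $R$ is not simple, then $R\subset\SL_a\otimes\SL_b$ with $ab=d$ and $a,b\ge2$, so $\dim R\le d^2/4+2$. We have $d\ge6$, because $\SL_2\otimes\SL_2=\SO_4$, and the bound follows.

Let $R$ be simple. The list of irreducible modules of dimension at most $\dim R$, see \cite[\S3]{sato-kimura}, shows that $\dim R\le3d$ outside the three excluded families. This gives the bound for $d\ge9$. For $d\le8$ the possibilities are $A_1$ with $d\ge4$, $A_2$ with $d=6,8$, $G_2$ with $d=7$ and $B_3$ with $d=8$. Each of them satisfies the bound.
\end{proof}

\section{From quotients to prehomogeneous modules}\label{sec:reduction}

\subsection{Linear actions}

We remove the divisors contracted by the quotient morphism, and then shrink the representation by passing to fixed spaces of cocharacters.

\begin{proposition}\label{prop:shrink}
Let $V$ be a representation of a connected reductive group $G$, and let $p\ne0$ be a relative invariant with $\CC[V_p]^G=\CC$. Then $\pi_1(V_p)$ is a quotient of the fundamental group of the open orbit of a regular prehomogeneous module.
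\end{proposition}

\begin{proof}
We use induction on $\dim V$. By \ref{L2}, we have $V_p\simeq G\times_HN$, where $Gv\simeq G/H$ is the closed orbit. If $N=0$, then $V$ is itself regular prehomogeneous with open orbit $V_p$. Assume $N\ne0$.

Since $\CC[N]^{H^\circ}$ is a domain finite over $\CC[N]^H=\CC$, every vector of $N$ is unstable for $H^\circ$. Choose an $H$-invariant norm on the cocharacters of $H^\circ$. By \cite{kempf:instability}, each non-zero vector of $N$ determines an $H^\circ$-conjugacy class of optimal primitive cocharacters. By \cite{hesselink}, only finitely many classes occur, each along a constructible subset. So exactly one class occurs on a dense subset of $N$, and this class is stable under $H$. Let $T\subset H^\circ$ be the image of a cocharacter in it. Then $Z_H(T)$ meets every component of $H$. Also, $T$ acts non-trivially on $N$, so $V^T\ne V$.

Put $L=Z_G(T)$. The fixed locus $(V_p)^T$ is a non-empty open subset of $V^T$, hence connected. It is also a vector bundle over $(Gv)^T$. Lemma~\ref{lem:levi} now gives $(Gv)^T=Lv$ and a surjection
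\[
\pi_1\bigl((V_p)^T\bigr)=\pi_1(Lv)\twoheadrightarrow\pi_1(Gv)=\pi_1(V_p).
\]
By \ref{L3}, the $L$-invariant functions on $(V_p)^T$ are constant. We conclude by applying the induction hypothesis to $L$, $V^T$ and the restriction of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:reduction}]
The second surjection is given by Lemma~\ref{lem:onto}. Let $p$ be the product of the equations of the divisorial components of $q^{-1}(Z)$. It is a relative invariant of the connected group $\widehat G=G\times\Gm$, where $\Gm$ acts by scalars. A $G$-invariant function on $V_p$ is regular off $q^{-1}(Z)$, so it descends to $(V\git G)\setminus Z$. By normality it extends to $V\git G$. Hence $\CC[V_p]^G=\CC[V]^G$, and therefore $\CC[V_p]^{\widehat G}=\CC$.

The complement of $V\setminus q^{-1}(Z)$ in $V_p$ has codimension at least two, so these two varieties have the same fundamental group. Proposition~\ref{prop:shrink}, applied to $\widehat G$, gives the first surjection.
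\end{proof}

\subsection{Algebraic actions}

For surfaces, the slice at the singular point already carries the whole fundamental group.

\begin{proposition}\label{prop:nonlinear}
Let a connected reductive group $G$ act on a smooth simply connected affine variety $M$. Assume that $M\git G\simeq\CC^2/\Gamma$, with $\Gamma\subset\GL_2$ small. Then $\Gamma$ is a quotient of the fundamental group of the open orbit of a regular prehomogeneous module.
\end{proposition}

\begin{proof}
Let $X=\CC^2/\Gamma$ and let $o\in X$ be the image of the origin. As $\Gamma$ acts freely on $\CC^2\setminus0$, we have $\pi_1(X\setminus o)=\Gamma$. Take $H$, $N$ and $B$ as in \ref{L1}, and let $\mathcal N\subset N$ be the null cone of $H$, which is also that of $H^\circ$. We may take
\[
B=\Bigl\{\textstyle\sum_i|f_i|^{1/\deg f_i}<\varepsilon\Bigr\},
\]
where the $f_i$ are homogeneous generators of $\CC[N]^H$. Then $N_B\setminus\mathcal N$ is homotopy equivalent to $N\setminus\mathcal N$ by rescaling. Let $\Gamma_0$ be the image of $\pi_1(N_B\setminus\mathcal N)$ in $\Gamma$. We claim that $\Gamma_0=\Gamma$.

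The map $\pi_1(B\setminus o)\to\Gamma$ is surjective, because $X$ is a cone with vertex $o$. By Lemma~\ref{lem:onto}, so is $\pi_1(q^{-1}(B\setminus o))\to\Gamma$. Now $q^{-1}(B\setminus o)$ is a fibre bundle over $G/H$ with connected fibre $N_B\setminus\mathcal N$. Hence $\Gamma_0$ is a normal subgroup of $\Gamma$, and it contains the image of every loop in $q^{-1}(B\setminus o)$ that becomes trivial in $G/H$. In particular it contains the image of the boundary of any small disc in $q^{-1}(B)$ transverse to $q^{-1}(o)$. So it contains the images of all meridians of $q^{-1}(o)$. Since $M$ is simply connected, these meridians generate $\pi_1(M\setminus q^{-1}(o))$, which maps onto $\Gamma$ by Lemma~\ref{lem:onto}. This proves the claim.

Thus $\Gamma$ is a quotient of $\pi_1(N\setminus\mathcal N)$. As $N\git H^\circ$ is a surface, Theorem~\ref{main:reduction} applies to the $H^\circ$-module $N$, with $Z$ the origin.
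\end{proof}

\section{Rank-two local systems on open orbits}\label{sec:rank-two}

Let $U$ be a regular prehomogeneous module with open orbit $O=Ku$, and let $\rho:\pi_1(O,u)\to\GL_2$ be irreducible. We replace $K$ by its image in $\GL(U)$.

\begin{definition}
A \textit{symmetry} of $(K,U,u)$ is an element $\sigma\in\GL(U)$ that normalizes $K$ and fixes $u$. It preserves $O$ and induces an automorphism $\sigma_*$ of $\pi_1(O,u)$. We denote by $\Lambda$ the group of symmetries such that $\rho\circ\sigma_*$ is equivalent to $\rho$. By Schur's lemma, there is a unique homomorphism $\psi:\Lambda\to\PGL_2$ with
\[
\rho(\sigma_*\gamma)=\psi(\sigma)\rho(\gamma)\psi(\sigma)^{-1}\qquad\text{for all }\sigma\in\Lambda,\ \gamma\in\pi_1(O,u).
\]
\end{definition}

The symmetries form an algebraic group whose identity component acts trivially on $\pi_1(O,u)$. So $\Lambda$ is a union of components of this group, and $\psi(\Lambda)$ is finite. By \eqref{eq:homotopy}, $K_u$ is a normal subgroup of $\Lambda$ and $\psi(K_u)$ is the image of $\bar\rho$. The non-cyclic groups of order at most six are $(\ZZ/2)^2$ and $\fS_3$. Hence Theorem~\ref{main:local-systems} follows from the next result.

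\begin{theorem}\label{thm:symmetries}
The group $\psi(\Lambda)$ has order at most six.
\end{theorem}

\textit{For the rest of this section, we fix a counterexample with $\dim U$ minimal.}

The identity component of the normalizer of $K$ in $\GL(U)$ is the connected reductive group $K\cdot\Aut_K(U)$. Replacing $K$ by this group does not change $O$, and can only enlarge $\Lambda$. So we assume that $\Aut_K(U)\subset K$. Then $\Aut_K(U)$ is commutative, and
\[
U=U_1\oplus\dots\oplus U_s
\]
is a sum of pairwise non-isomorphic irreducible modules, which are permuted by $\Lambda$. The centre of $K$ is the torus $\Gm^s$ of scalars on the summands. Moreover, $K\Lambda$ is a reductive group with identity component $K$, and $\Lambda^\circ=K_u^\circ$.

Minimality will be used in the following form. Let $(\widetilde K,\widetilde U,\tilde u)$ be another regular prehomogeneous module, with open orbit $\widetilde O$. Suppose given a homomorphism $j:\pi_1(\widetilde O,\tilde u)\to\pi_1(O,u)$ such that:
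\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\rho\circ j$ is irreducible;
\item\label{M2} every component of $\Lambda$ contains an element $\sigma$ such that $\sigma_*\circ j=j\circ\tilde\sigma_*$ for some symmetry $\tilde\sigma$ of $(\widetilde K,\widetilde U,\tilde u)$.
\end{enumerate}
Then the group attached to $\rho\circ j$ contains $\psi(\Lambda)$, and so $\dim\widetilde U\ge\dim U$.

\subsection{Reduction by tori}

\begin{lemma}\label{lem:inner}
Let $A$ be a closed connected normal subgroup of $\Lambda$ on which $K_u$ acts by inner automorphisms. Then $A$ is trivial.
\end{lemma}

\begin{proof}
The group $A$ is normal in $K_u$, hence reductive. Let $T$ be a maximal torus of $A$. By assumption $K_u=A\cdot Z_{K_u}(A)$, so $Z_{K_u}(T)$ meets every component of $K_u$. Put $\widetilde K=Z_K(T)$ and $\widetilde U=U^T$. The variety $\widetilde O=O\cap U^T$ is affine, open in $U^T$ and connected. By Lemma~\ref{lem:levi} it is a $\widetilde K$-orbit, and $\pi_1(\widetilde O,u)\to\pi_1(O,u)$ is surjective. This gives \ref{M1}.

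By conjugacy of maximal tori, $\Lambda=A\cdot N_\Lambda(T)$. The group $N_\Lambda(T)$ acts on $U^T$ by symmetries, which gives \ref{M2}. Hence $U^T=U$, so $T$ and $A$ are trivial.
\end{proof}

\begin{lemma}\label{lem:degrees}
The following statements hold.
\begin{enumerate}[label=\roman*)]
\item\label{deg-i} We have $s=r$, and the multidegrees of $p_1,\dots,p_r$ with respect to $U_1,\dots,U_r$ form a basis of $\QQ^r$.
\item\label{deg-ii} Let $\Sp_{2n}$ be a simple factor of $K'$. If $U$ is, as a module for this factor, the sum of $e$ copies of $\CC^{2n}$ and of a trivial module, then $e\ge2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inner}, the centre of the reductive group $K_u$ is finite. So every character of $K$ has finite order on $K_u$. By \S\ref{sec:relative}, the characters of the $p_i$ form a basis of $\Hom(K,\Gm)\otimes\QQ$. Restriction to the centre identifies this space with $\QQ^s$, which proves \ref{deg-i}.

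For \ref{deg-ii}, put $S=\Sp_{2n}$ and suppose that $e<2n$. The point $u$ determines $e$ vectors of $\CC^{2n}$. They are independent and the symplectic form has maximal rank on their span, since these conditions are open and $K$-invariant. The group $S_u$ is normal in $K_u$, hence reductive. If $e$ were odd, the transvections along the radical of the span would form a normal unipotent subgroup of $S_u$. So $e$ is even and $S_u\simeq\Sp_{2n-e}$, a group without outer automorphisms. The product of the $\Lambda$-conjugates of $S_u$ contradicts Lemma~\ref{lem:inner}.
\end{proof}

Part \ref{deg-i} will be used repeatedly in the following form.
\begin{equation}\label{eq:star}
\text{\textit{No non-trivial linear relation holds for the multidegrees of all $K'$-invariants.}}
\end{equation}

\subsection{Inverting relative invariants}

\begin{proposition}\label{prop:transitive}
The group $\Lambda$ permutes the summands $U_1,\dots,U_r$ transitively.
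\end{proposition}

\begin{proof}
The group $\Lambda$ also permutes the divisors $D_i=\{p_i=0\}$. By Lemma~\ref{lem:degrees}, both permutation representations are isomorphic to $\Hom(K,\Gm)\otimes\QQ$. So it suffices to prove transitivity on the divisors.

For a $\Lambda$-orbit $J$ of divisors, let $A_J$ be the group generated by the images under $\bar\rho$ of their meridians. It is normal in $\psi(\Lambda)$. The groups $A_J$ together generate the image of $\bar\rho$, which is not cyclic. Now $\psi(\Lambda)$ is dihedral of order greater than six, tetrahedral, octahedral or icosahedral. In each of these groups, the cyclic normal subgroups generate a cyclic subgroup. Hence some $A_J$ is not cyclic.

Suppose that this $J$ does not contain all the divisors, and let $p$ be the product of the equations of the remaining ones. The reductive group $K\Lambda$ acts on the affine variety $U_p$ with an open orbit. By \ref{L2},
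\[
U_p\simeq K\Lambda\times_H\widetilde U
\]
for a reductive subgroup $H$ and an $H$-module $\widetilde U$. After a translation, we may assume that $u$ lies in the fibre $\widetilde U$, and then $\Lambda\subset H$. We have $\dim\widetilde U<\dim U$, because $U_p$ has a non-constant unit and so is not a vector space.

The variety $\widetilde O=O\cap\widetilde U$ is an affine open $H$-orbit in $\widetilde U$. Being connected, it is an $H^\circ$-orbit. So $(H^\circ,\widetilde U,u)$ is regular prehomogeneous, and $\Lambda$ acts on it by symmetries. The inclusion $\widetilde O\subset O$ therefore satisfies \ref{M2}. Finally, $\widetilde O$ is a fibre of the bundle $O\to K\Lambda/H$, so the image of $\pi_1(\widetilde O)$ is the kernel of
\[
\pi_1(O)\to\pi_1(K\Lambda/H)=\pi_1(U_p).
\]
This kernel contains the meridians of the divisors in $J$. As $A_J$ is not cyclic, \ref{M1} holds. This contradicts minimality.
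\end{proof}

Put $m=\dim U_1$. For a simple factor $S$ of $K'$, let $t_S$ be the number of summands on which $S$ acts non-trivially. We say that $S$ is a \textit{factor of $U_i$} if $U_i$ is one of them. The sum of the numbers $\dim S/t_S$ over the factors of $U_i$ does not depend on $i$. These $r$ sums add up to $\dim K'=\dim K-r\ge r(m-1)$. Hence
\begin{equation}\label{eq:count}
\sum_{S\text{ factor of }U_1}\frac{\dim S}{t_S}\ \ge\ m-1.
\end{equation}

\subsection{Castling with symmetries}

\begin{proposition}\label{prop:castling}
Let $S$ be a standard factor of $U_1$ of type $(n,d)$, with $d\ne n$. Then $t_Sd\ge2n$.
\end{proposition}

\begin{proof}
Put $t=t_S$ and suppose that $td<2n$.

We first check that no other factor $S_1$ of $U_1$ is $\Lambda$-conjugate to $S$. Such a factor would give $d\ge n$, hence $t=1$. An element of $\Lambda$ carrying $S$ to $S_1$ would then preserve $U_1$, so $S_1$ would be standard as well. Thus $n$ would divide $d<2n$, which is excluded by $d\ne n$.

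It follows that each summand has exactly one factor conjugate to $S$. It also follows that the normalizer of $S$ in $\Lambda$ is transitive on the $t$ summands having $S$ as a factor. Each of these is, as an $S$-module, a sum of $d$ copies of $\CC^n$ or of $d$ copies of its dual. If two non-isomorphic types occur, they occur equally often. Then $U$ contains $td/2<n$ vectors and as many covectors, so the $S$-invariants in these summands are generated by contractions. They have equal degrees in the vectors and in the covectors, against \eqref{eq:star}.

So the sum of the $t$ summands has the form $\CC^n\otimes E$, with $\dim E=td$. If $td<n$, no $S$-invariant involves these summands. If $td=n$, then $t\ge2$ and the $S$-invariants involve them only through the determinant, which has the same degree in each. Both cases contradict \eqref{eq:star}. Hence $n<td<2n$.

We now perform a castling transform on all conjugates of $S$ at once. Index them by $\alpha$, and let $K_1$ be the identity component of their common centralizer in $K$. We can write
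\[
U=\bigoplus_\alpha\Hom(P_\alpha,E_\alpha),\qquad K=K_1\cdot\prod_\alpha\GL(P_\alpha),\qquad K_1\subset\prod_\alpha\GL(E_\alpha),
\]
with $\dim P_\alpha=n$ and $\dim E_\alpha=td$. The components of $u$ are injective, and we use them to view $P_\alpha$ as a subspace of $E_\alpha$. Put $Q_\alpha=E_\alpha/P_\alpha$ and
\[
\widetilde U=\bigoplus_\alpha\Hom(E_\alpha,Q_\alpha),\qquad\widetilde K=K_1\times\prod_\alpha\GL(Q_\alpha).
\]
Let $\tilde u$ be the tuple of projections. Since $\dim Q_\alpha<n$, we have $\dim\widetilde U<\dim U$.

Taking images makes $O$ a principal $\prod\GL(P_\alpha)$-bundle over an open $K_1$-orbit $\Omega$ in the product of the Grassmannians of $n$-planes in the $E_\alpha$. As $O$ is affine, so is $\Omega$. Taking kernels makes $\widetilde O=\widetilde K\tilde u$ a principal $\prod\GL(Q_\alpha)$-bundle over $\Omega$. Thus $\widetilde O$ is open and affine, and $\widetilde U$ is regular prehomogeneous.

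The fibres of $O/\prod\SL(P_\alpha)$ and $\widetilde O/\prod\SL(Q_\alpha)$ over a point $(P'_\alpha)\in\Omega$ consist of tuples of isomorphisms
\[
\det P_\alpha\to\det P'_\alpha\qquad\text{and}\qquad\det(E_\alpha/P'_\alpha)\to\det Q_\alpha,
\]
respectively. These correspond to each other canonically, because
\[
\det P'_\alpha\otimes\det(E_\alpha/P'_\alpha)=\det E_\alpha=\det P_\alpha\otimes\det Q_\alpha.
\]
Special linear groups are connected and simply connected, so we obtain an isomorphism $j:\pi_1(\widetilde O,\tilde u)\to\pi_1(O,u)$. In particular \ref{M1} holds.

An element $\sigma\in\Lambda$ permutes the groups $\SL(P_\alpha)$. So it maps $P_\alpha^*\otimes E_\alpha$ to $P_{\sigma\alpha}^*\otimes E_{\sigma\alpha}$ by a tensor product of isomorphisms. As it fixes $u$, it is induced by isomorphisms $E_\alpha\to E_{\sigma\alpha}$ that carry $P_\alpha$ to $P_{\sigma\alpha}$. These normalize $K_1$, hence induce a symmetry $\tilde\sigma$ of $(\widetilde K,\widetilde U,\tilde u)$. The construction of $j$ is functorial in the pairs $(E_\alpha,P_\alpha)$, so \ref{M2} holds. This contradicts minimality.
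\end{proof}

\subsection{Invariants of a single summand}

\begin{proposition}\label{prop:own}
The summand $U_1$ has a non-constant $K'$-invariant.
\end{proposition}

\begin{proof}
Suppose not. The module $U_1$ is prehomogeneous, so we can go through the cases of Theorem~\ref{thm:sk}. By Proposition~\ref{prop:transitive}, all summands have the same shape as $U_1$.

\smallskip
\textit{Case \ref{sk-a}.} Let $S$ be standard of type $(n,d)$ with $d<2n$, and put $t=t_S$. We have $d\ne n$, since otherwise the determinant would be an invariant. So $td\ge2n$ by Proposition~\ref{prop:castling}. The other factors of $U_1$ act through an irreducible semisimple group $R\subset\SL_d$. Let $c$ be their contribution to the sum \eqref{eq:count}. Then
\begin{equation}\label{eq:c}
\dim R\ \ge\ c\ \ge\ nd-1-\frac{n^2-1}{t}.
\end{equation}
When $R$ is simple, we have $c=\dim R/t_R$.

Assume first that $d<n$. Then $t\ge3$, and \eqref{eq:c} together with $td\ge2n$ gives
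\begin{equation}\label{eq:c1}
c>\frac{nd}2-1\ge\frac{d(d+1)}2-1.
\end{equation}
So $d\ge2$, and by Lemma~\ref{lem:large} either $R=\SL_d$, or $R=\Sp_d$ with $d\ge4$.
\begin{itemize}
\item Let $R=\SL_d$. If $t_R=1$, then Proposition~\ref{prop:castling} applied to $R$ gives $n\ge2d$, so $c=d^2-1\le nd/2-1$. If $t_R\ge2$, then $c\le(d^2-1)/2\le d(d+1)/2-1$. Both contradict \eqref{eq:c1}.
\item Let $R=\Sp_d$. Then $c\le d(d+1)/2$, so \eqref{eq:c1} forces $n=d+1$. As $t\ge3$, \eqref{eq:c} gives $c\ge(2d^2+d-3)/3$. This exceeds $d(d+1)/2$ for $d\ge4$, a contradiction.
\end{itemize}

Assume next that $n<d<2n$. Then $t\ge2$, and \eqref{eq:c} gives
\begin{equation}\label{eq:c2}
c\ge nd-\frac{n^2+1}2>\frac38d^2-\frac12,
\end{equation}
because $nd-n^2/2$ increases with $n$ on the interval $[d/2,d]$. By Lemma~\ref{lem:large}, $R$ is $\SL_d$, $\SO_d$ or $\Sp_d$. In the first case, $R$ is a standard factor of type $(d,n)$ with $n<d$, which we have just excluded. In the second, the Gram determinant is a non-constant invariant on $U_1=\CC^d\otimes\CC^n$. In the third, $d\ge4$, and $t_R\ge2$ by Lemma~\ref{lem:degrees}, part \ref{deg-ii}. So $c\le d(d+1)/4\le\frac38d^2-\frac12$, against \eqref{eq:c2}.

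\smallskip
\textit{Cases \ref{sk-b} and \ref{sk-c}.} Let $S=\SL_k$, with $k=2a+1\ge5$, and put $t=t_S$. In case \ref{sk-b}, the inequality \eqref{eq:count} gives $t\le2(k-1)/(k-2)<3$. In case \ref{sk-c}, it gives $(k^2-1)/t+3\ge k^2-k-1$, so $t=1$. Thus, up to duality, the non-trivial part of the $S$-module $U$ consists either of at most two copies of $\wedge^2\CC^k$, or of two summands $\wedge^2\CC^k$ and $\wedge^2(\CC^k)^*$.

By Kronecker's normal form, a general pair of elements of $\wedge^2\CC^k$ lies in $\CC^a\wedge\CC^{a+1}$ for some decomposition $\CC^k=\CC^a\oplus\CC^{a+1}$. It is unstable for the cocharacter of $S$ with weights $a+1$ and $-a$ on the two pieces. So in the first situation no invariant involves $U_1$, against \eqref{eq:star}.

In the second situation, a general pair $(\omega,\omega')$ gives a decomposition $\CC^k=\operatorname{im}\omega\oplus\ker\omega'$. Scaling the line $\ker\omega'$ fixes the pair and has non-trivial determinant. An $S$-invariant of bidegree $(e,e')$ is multiplied under this scaling by a non-trivial character unless $e=e'$. So all invariants have $e=e'$, again contradicting \eqref{eq:star}.

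\smallskip
\textit{Case \ref{sk-d}.} Let $t=t_S$ for $S=\Sp_{2n}$. By Lemma~\ref{lem:degrees}, part \ref{deg-ii}, we have $tk\ge2n$. So $S$ contributes $n(2n+1)/t\le nk+k/2$ to \eqref{eq:count}, and $\SL_k$ must contribute at least $nk-k/2-1$. If $k<n$, its contribution is at most $k^2-1\le nk-k-1$, which is too small. If $k=n$ and $\SL_k$ is a factor of at least two summands, its contribution is at most $(n^2-1)/2$, which is also too small. Hence $k=n$, and $\SL_k$ acts on $U_1$ only. Now \eqref{eq:count} reads $n(2n+1)/t\ge n^2$, so $t=2$.

A general point of the two summands having $S$ as a factor gives bases of two $n$-dimensional subspaces $A,B\subset\CC^{2n}$. Each basis is acted on by its own factor $\SL_n$, which acts nowhere else. As $n$ is odd, $A$ and $B$ have one-dimensional radicals $\ell_A$ and $\ell_B$, and these span a symplectic plane. Consider the element of $S$ acting by $\tau$ on $\ell_A$, by $\tau^{-1}$ on $\ell_B$, and trivially on $(\ell_A+\ell_B)^\perp$. It preserves $A=\ell_A\oplus(A\cap\ell_B^\perp)$ and likewise $B$, with determinants $\tau$ and $\tau^{-1}$. So every $K'$-invariant has equal degrees in the two summands, against \eqref{eq:star}.

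\smallskip
\textit{Case \ref{sk-e}.} Let $S=\Spin_{10}$ and $t=t_S$. Here \eqref{eq:count} reads $45/t\ge15$, so $t\le3$. Let $W$ be the sum of the $t$ summands having $S$ as a factor. No other factor acts on $W$, so $(S\times\Gm^t,W)$ is a direct factor of our prehomogeneous module. By Lemma~\ref{lem:degrees}, the algebra $\CC[W]^S$ is generated by $t$ of the $p_i$, with independent multidegrees. They have the same total degree, since $\Lambda$ permutes the divisors $D_i$ transitively. In particular $t\ne1$.

The normalizer of $S$ in $\Lambda$ is transitive on the summands of $W$. So either $W=\Sigma_{10}\oplus\Sigma_{10}^*$, or $W=\Sigma_{10}\otimes\CC^t$ with $t=2,3$. In the first case, let $f$ be the duality pairing. Let $g$ be the scalar product of the quadratic covariants $\Sigma_{10}\to\CC^{10}$ and $\Sigma_{10}^*\to\CC^{10}$. The invariant $g$ is non-zero, and it vanishes when the first spinor is pure. So $g/f^2$ is a non-constant invariant of $S\times\Gm^2$, which is impossible on a prehomogeneous module.

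In the second case, the $t$ generators span a $\GL_t$-module of dimension $t$ with distinct weights. As an $\SL_t$-module it is $\CC^t$ or its dual, so $\CC[W]^{S\times\SL_t}=\CC$. But $\Sigma_{10}\otimes\CC^2$ and $\Sigma_{10}\otimes\CC^3$ are among the regular modules listed in the proof of Proposition~\ref{prop:irreducible}, so they have non-constant invariants. This last contradiction proves the proposition.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetries}]
By Propositions~\ref{prop:transitive} and~\ref{prop:own}, each $U_i$ carries a non-constant relative invariant. It is a monomial in $p_1,\dots,p_r$, up to a scalar. So, after renumbering, $p_i\in\CC[U_i]$ for every $i$. Then
\[
O=\prod_{i=1}^r(U_i)_{p_i},\qquad\pi_1(O)=\prod_{i=1}^r\pi_1\bigl((U_i)_{p_i}\bigr).
\]
The images of the factors under $\rho$ commute with each other, and they are conjugate under $\psi(\Lambda)$. One of them is non-abelian, hence irreducible by \S\ref{sec:projective}. The others then consist of scalars. This forces $r=1$.

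So $U$ is irreducible, and it is reduced by Proposition~\ref{prop:castling}. By Proposition~\ref{prop:irreducible}, the image of $\bar\rho$ is a group $\fS_3$. Choose a coordinate on $\mathbb P^1$ in which its elements of order three fix $0$ and $\infty$. Let $\gamma$ be a meridian. Its conjugates generate $\pi_1(O)$, so $\bar\rho(\gamma)$ is an involution exchanging $0$ and $\infty$.

Let $\sigma\in\Lambda$. The loop $\sigma_*\gamma$ is again a meridian, so $\sigma_*\gamma=\delta\gamma\delta^{-1}$ for some $\delta\in\pi_1(O)$. Put $g=\bar\rho(\delta)^{-1}\psi(\sigma)$. Conjugation by $g$ fixes the matrix $\rho(\gamma)$, so $g$ fixes both fixed points of $\bar\rho(\gamma)$. It also normalizes $\fS_3$, hence preserves $\{0,\infty\}$. A M\"obius transformation is determined by three values, so $g=1$ or $g=\bar\rho(\gamma)$. Thus $\psi(\Lambda)=\fS_3$, contrary to the choice of our counterexample.
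\end{proof}

\section{Applications to quotient surfaces}\label{sec:applications}

\subsection{Realizing finite groups}

The next lemma turns a generic stabilizer into a quotient singularity.

\begin{lemma}\label{lem:twist}
Let $U$ be a regular prehomogeneous $K$-module with open orbit $O=Ku$. Let $W$ be a $K$-module on which $K_u$ acts through a finite group $\Gamma$. Then there is a character $\eta$ of $K$ such that $(U\oplus(W\otimes\eta))\git K\simeq W/\Gamma$.
\end{lemma}

\begin{proof}
Write $O=U_p$, where $p(gx)=\chi(g)p(x)$. The algebra $\CC[O\times W]^K\simeq\CC[W]^\Gamma$ has finitely many generators $f_i$, homogeneous of degrees $e_i>0$ in $W$. Put $\eta=\chi^{-a}$. The map $(x,w)\mapsto(x,p(x)^aw)$ is an equivariant isomorphism from $O\times(W\otimes\eta)$ to $O\times W$. So the invariants on $O\times(W\otimes\eta)$ are generated by the functions $p^{ae_i}f_i$. For large $a$, these are regular on the whole of $U\oplus(W\otimes\eta)$.
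\end{proof}

\begin{proposition}\label{prop:realize}
Let $\Gamma\subset\GL_2$ be a finite subgroup. Assume that it is cyclic, or that its image in $\PGL_2$ is $(\ZZ/2)^2$ or $\fS_3$. Then $\CC^2/\Gamma$ is the quotient of a representation of a connected reductive group.
\end{proposition}

\begin{proof}
If $\Gamma$ is cyclic of order $k$, its action on $\CC^2$ is the restriction to $\mu_k$ of an action of $\Gm$. We apply Lemma~\ref{lem:twist} to $K=\Gm$, acting on $U=\CC$ with weight $k$.

In the other cases we start from a regular prehomogeneous module $(K_0,U_0,u_0)$, with finite stabilizer $F$, and a homomorphism $\varphi:K_0\to\GL_2$.
\begin{itemize}
\item For $\fS_3$, take $K_0=\GL_2$, $U_0=S^3\CC^2$, $u_0=x^3+y^3$, and let $\varphi$ be the identity. Then $F$ consists of the monomial matrices whose non-zero entries are cube roots of unity.
\item For $(\ZZ/2)^2$, put $B=\langle x^2,y^2\rangle\subset S^2\CC^2$. Take $K_0=\GL_2\times\GL(B)$ and $U_0=\Hom(B,S^2\CC^2)\oplus B$, and let $\varphi$ be the first projection. Let $u_0$ be the pair formed by the inclusion and $x^2+y^2$. Then $\varphi$ identifies $F$ with the group of matrices that preserve $B$ and fix $x^2+y^2$. These are the eight signed permutation matrices.
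\end{itemize}
In both cases $\dim K_0=\dim U_0$ and $F$ is finite, so the orbit $O_0=K_0u_0$ is open and affine. Isomorphic finite subgroups of $\PGL_2$ are conjugate. So we may assume that $\varphi(F)$ and $\Gamma$ have the same image in $\PGL_2$.

Let $\widehat\Gamma=\Gm\cdot\Gamma=\Gm\cdot\varphi(F)$, and let $k$ be the number of scalar matrices in $\Gamma$. Then $\Gamma$ is the kernel of a character $\omega$ of $\widehat\Gamma$, with $\omega(\tau)=\tau^k$ on scalars. The character $\omega\circ\varphi$ of $F$ extends to a character $\xi$ of $K_0$. Indeed, the line bundle that it defines on $O_0=K_0/F$ is trivial, because $O_0$ is open in a vector space. A nowhere vanishing section is an invertible function on the connected group $K_0$, hence a constant multiple of a character.

Let $(g,\tau)\in K=K_0\times\Gm$ act on $U=U_0\oplus\CC$ by $g$ and $\xi(g)\tau^k$, and on $W=\CC^2$ by $\tau\varphi(g)$. The orbit of $(u_0,1)$ is $O_0\times\CC^*$, which is open and affine. Its stabilizer is
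\[
\{(g,\tau)\in F\times\Gm\mid\omega(\tau\varphi(g))=1\},
\]
whose image in $\GL(W)$ is $\Gamma$. Lemma~\ref{lem:twist} concludes the proof.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main:surfaces}]
Proposition~\ref{prop:realize} shows that \ref{main-iii} implies \ref{main-ii}, and \ref{main-ii} is a special case of \ref{main-i}. Assume \ref{main-i}, with $\Gamma$ not cyclic. A small abelian subgroup of $\GL_2$ is cyclic, since it acts faithfully on an eigenline. So $\Gamma$ is non-abelian and acts irreducibly on $\CC^2$. By Proposition~\ref{prop:nonlinear}, there is a surjection $\pi_1(O)\to\Gamma$, where $O$ is the open orbit of a regular prehomogeneous module. Theorem~\ref{main:local-systems} now gives \ref{main-iii}.
\end{proof}

By Proposition~\ref{prop:nonlinear}, the theorem remains true if $\CC^n$ is replaced in \ref{main-i} by an arbitrary smooth simply connected affine variety.

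\begin{corollary}
A Du Val surface $\CC^2/\Gamma$, with $1\neq\Gamma\subset\SL_2$, is the quotient of an affine space by a connected reductive group if and only if it has type $A_n$, $D_4$ or $D_5$.
\end{corollary}

\begin{proof}
In type $A_n$ the group $\Gamma$ is cyclic. In type $D_n$ its image in $\PGL_2$ is dihedral of order $2(n-2)$. In types $E_6$, $E_7$, $E_8$ this image has order $12$, $24$, $60$.
\end{proof}

\subsection{An explicit counterexample to Popov's conjecture}\label{sec:example}

Let $V$ be the six-dimensional space of pairs formed by a binary cubic and a vector of $\CC^2$. The algebra $\CC[V]^{\SL_2}$ is the classical algebra of covariants of the cubic. It is generated by the discriminant $\Delta$, the cubic $f$, its Hessian $h$ and the Jacobian $j$ of $f$ and $h$. These have bidegrees $(4,0)$, $(1,3)$, $(2,2)$, $(3,3)$. With the usual normalization, the only relation is
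\[
j^2+4h^3=\Delta f^2.
\]
Let $\Gm$ act so that the coefficients of the cubic have weight $-1$ and the coordinates of the vector have weight $2$. Then $\Delta,f,h,j$ have weights $-4,5,2,3$. So the invariants of $G=\SL_2\times\Gm$ are spanned by the monomials $\Delta^af^bh^cj^e$ with $e\le1$ and $5b+2c+3e=4a$. Put
\[
X=\Delta^2fj,\qquad Y=\Delta h^2,\qquad Z=\Delta^3f^2h.
\]
If $e=1$, then $b$ is odd and the monomial is divisible by $X$. If $e=0$, then $b$ and $b/2+c$ are even, so the monomial is a product of powers of $Y$, $Z$ and $\Delta^5f^4=X^2+4YZ$. Hence $X,Y,Z$ generate the two-dimensional algebra $\CC[V]^G$, and they satisfy $Z^2=Y(X^2+4YZ)$. Therefore
\[
\CC^6\git(\SL_2\times\Gm)\simeq\bigl\{(Z-2Y^2)^2=X^2Y+4Y^4\bigr\}\subset\CC^3.
\]
This is the singularity $D_5$, the quotient of $\CC^2$ by the binary dihedral group of order $12$.

\end{document}
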